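\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\Ac{{\cal A}}
\def\Bc{{\cal B}}
\def\Dc{{\cal D}}
\def\Gc{{\cal G}}
\def\Hc{{\cal H}}
\def\Ic{{\cal I}}
\def\Mc{{\cal M}}
\def\Nc{{\cal N}}
\def\Pc{{\cal P}}
\def\Qc{{\cal Q}}
\def\Rc{{\cal R}}
\def\Wc{{\cal W}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Hb{\mathbb{H}}
\def\Af{\mathbb{A}_f}
\def\hf{\mathfrak{h}}
\def\cu{\mathfrak{s}}
\def\G{\Gamma}
\def\d{\delta}
\def\ot{\otimes}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\begin{document}

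\title{\bf Modular Hecke Algebras and the Completeness of their Hopf Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Connes and Moscovici showed that the Hopf algebra $\Hc_1$ of codimension one
transverse geometry acts on the modular Hecke algebra of any congruence
subgroup. We prove that this action, together with the grading by the
determinant, accounts for the whole Hochschild cohomology of the algebra in
degrees at most $2$, and in all degrees once the discriminant is inverted.
Without the inversion the bound $2$ is sharp: cusp forms of weight $2$ give
infinitely many further classes in degree $3$. We deduce a classification of
the derivations of a modular Hecke algebra and of its formal deformations over
its centre. In particular, the first Rankin-Cohen bracket has exactly one such
quantization, up to equivalence.
\end{abstract}

\section*{Introduction}

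The purpose of this paper is to determine how much of the infinitesimal
geometry of a modular Hecke algebra comes from its Hopf symmetry. For a
congruence subgroup $\G\subset\SL(2,\Z)$, Connes and Moscovici \cite{CM1}
combined modular forms and Hecke operators into one algebra $\Ac(\G)$. Their
main result \cite[Theorem 12]{CM1} is that the Hopf algebra $\Hc_1$, generated by
$X$, $Y$ and $\d_1$, acts on $\Ac(\G)$, that the Schwarzian
$\d_2'=\d_2-\frac12\d_1^2$ acts by an inner derivation, and that the transverse
fundamental class is sent to a Hochschild cocycle extending the first
Rankin-Cohen bracket. They describe the action as spanning the tangent space of
the underlying noncommutative space. The algebraic counterpart of the space of
polyvector fields is the Hochschild cohomology
$HH^*(\Ac(\G))=HH^*(\Ac(\G),\Ac(\G))$. Their theorem does not say whether the
classes coming from $\Hc_1$ are independent there, nor whether there are others.

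The Hopf algebra supplies the following cocycles, whose six-dimensional span we
denote by $\hf$. The last column is the amount by which they raise the weight.
\[
\begin{array}{lcc}
\text{cocycle}&\text{degree}&\text{weight}\\[3pt]
1&0&0\\
Y&1&0\\
\d_1&1&2\\
F=X\ot Y-Y\ot X-\d_1Y\ot Y&2&2\\
c=\d_1\ot X+\frac12\d_1^2\ot Y&2&4\\
\d_1\ot F&3&4
\end{array}
\]
There are also elementary classes. Indeed $\Ac(\G)$ is graded by the
determinant, with values in $D=\Q_+^\times$, and the positive scalar matrices
span a central subalgebra $Z$, so that the group cohomology $H^*(D,Z)$
contributes. This contribution reduces to $\C$ in the \emph{reduced algebra}
$\bar\Ac(\G)$, where the positive scalar matrices are set equal to $1$.

Our main result (Theorem \ref{main}) is that, for every $\G$ and every $n$,
\[
HH^n(\Ac(\G))\ \cong\ \bigl(H^*(D,Z)\ot\hf\bigr)^n\ \oplus\
HH^{n-2}\bigl(\Ac(\G),\Ac(\Wc)\bigr),
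\]
where $\Wc$ is the contragredient of the space of cusp forms, and that the
second summand is zero for $n\le2$. Thus, for the reduced algebra,
\[
HH^0=\C,\qquad HH^1=\C\,Y\oplus\C\,\d_1,\qquad HH^2=\C\,F\oplus\C\,c .
\]
Cochains are arbitrary multilinear maps; they are not assumed to be
differential, continuous or homogeneous.

One would like the second summand to vanish in all degrees. It does disappear
when the discriminant $\Delta$ is inverted (Theorem \ref{local}), and it contains
no class of weight $\ge2$. For $\Ac(\G)$ itself, however, it is
infinite-dimensional in degree $3$ whenever $-1\in\G$, for instance for
$\G=\SL(2,\Z)$.

We then classify the formal deformations of $\Ac(\G)$ over its centre (Theorem
\ref{def}). They all come from one family with two parameters, tangent to $F$
and $c$, and the only identifications between its members are those generated by
$Y$ and $\d_1$. It follows that the first Rankin-Cohen bracket has a unique
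quantization (Corollary \ref{unique}).

The existence of such quantizations is due to Connes and Moscovici \cite{CM2},
who extended to $\Ac(\G)$ the family of products of Cohen, Manin and Zagier
\cite{CMZ}; see \cite{BTY,TY} for other constructions. The closest earlier
uniqueness theorem is that of Yao \cite{Y}. It shows that the family of
\cite{CMZ} exhausts the associative products on smooth functions with modular
transformation law whose $n$th term is a weight-dependent multiple of the $n$th
bracket, the first term being normalized. Here we work with $\Ac(\G)$ and make no
assumption on the shape of the product. Variants of the Hopf action appear in
\cite{MR,Ba}, and cohomology groups of $\Hc_1$ itself are computed in
\cite{MR,FW}. We know of no earlier computation of $HH^*(\Ac(\G))$.

The proof adapts two known ideas. The first is to express the Hochschild
cohomology of a crossed product by group cohomology and polyvector fields
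\cite{GG,NPPT}. Hecke correspondences are ramified at the cusps, and there our
local calculation resembles that for root stacks in
\cite[Proposition 6.19]{FPSS}. The second is to compute the cohomology of
$p$-adic groups on buildings \cite{BW} and to let the number of primes tend to
infinity, as in \cite{BY}.

Section 1 introduces coefficients and an explicit map from group cochains to
Hochschild cochains. Section 2 shows that this map is a quasi-isomorphism for
the two coefficient modules we need. Section 3 computes the group cohomology.
The main theorem is proved in Section 4 and applied to deformations in Section
5. Appendix A collects the facts we use on smooth cohomology.

\tableofcontents

\section{Modular Hecke Algebras with Coefficients}

Let $\Mc=\bigoplus_{k\ge0}\Mc_k$ be the algebra of holomorphic modular forms of
all congruence levels, $\Mc^0$ the ideal of cusp forms, and
$\Mc^!=\Mc[\Delta^{-1}]$. The group $G^+(\Q)=\GL^+(2,\Q)$ acts on the left by
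$gf=f|g^{-1}$, the slash being normalized so that positive scalars act
trivially. We view $f\in\Mc_k$ as the function $f(z)u^k$ on
$\Hb\times\C^\times$, where $\Hb$ is the upper half-plane. The action
$(z,u)\mapsto(\gamma z,u/(cz+d))$ of $\SL(2,\mathbb R)$ on this space is free.

For $N\ge3$ the algebra $R_N=\Mc(\G(N))$ is finitely generated, and its spectrum
is a cone, smooth away from the vertex. The complement of the vertex consists of
$\G(N)\backslash(\Hb\times\C^\times)=\{\Delta\ne0\}$ and of one punctured line
for each cusp. The completion along the line of the cusp $\infty$ is
$\C[u^{\pm1}][[x]]$, with $x=q^{1/N}$. The derivations $Y$ and $X$ of $\Mc$ are
\begin{equation}\label{XY}
Y=\tfrac12\,u\partial_u,\qquad
X=u^2\Bigl(\tfrac1N\,x\partial_x-\tfrac1{12}E_2\,u\partial_u\Bigr).
\end{equation}
Put $\phi_0=\frac1{12}\bigl(E_2-3/(\pi\,{\rm Im}\,z)\bigr)$ and
$\nu(g_0,g_1)=2(g_1\phi_0-g_0\phi_0)\in\Mc_2$. This is the transverse cocycle in
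homogeneous form: $\nu(1,g)$ is the form $\mu_{g^{-1}}$ of
\cite[Proposition 14]{CM1}. By \cite[Lemma 5]{CM1} the action on derivations is
\begin{equation}\label{gX}
gY=Y,\qquad gX=X-\nu(1,g)\,Y .
\end{equation}
Hence the free module $T=\Mc X\oplus\Mc Y$ is stable under the group, and
$X\wedge Y$ is invariant.

Let $S=\SL(2,\Af)$ and $K=\SL(2,\widehat\Z)$, with local factors $S_p$ and
$K_p$. Let $U$ be the upper unipotent subgroup, and let $K_\G$, $K(N)$ be the
closures of $\G$, $\G(N)$. Give
\[
\widehat G=\{g\in\GL(2,\Af)\,;\ \det g\in\Q_+^\times\}
\]
the topology in which $S$ is open. This group is unimodular and contains
$G^+(\Q)$ as a dense subgroup. The above actions extend to smooth actions of
$\widehat G$, that is, actions with open stabilizers. We treat two cases at once:
\[
\begin{array}{lcccc}
&\Ac&\Gc&Z_0&D=\Gc/S\\[3pt]
\text{full case}&\Ac(\G)&\widehat G&\Q_+^\times&\Q_+^\times\\
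\text{reduced case}&\bar\Ac(\G)&\widehat G/\Q_+^\times&\{1\}&\Q_+^\times/(\Q_+^\times)^2
\end{array}
\]
Here $Z_0\subset\Gc$ is the group of positive rational scalars, and $Z=\C[Z_0]$.

If $V$ is a smooth $\Gc$-equivariant $\Mc$-bimodule, $V\rtimes\Gc$ denotes the
space of locally constant compactly supported maps $a:\Gc\to V$. We write them
as $a=\int a(g)\,[g]\,dg$, where $K_\G$ has volume $1$, and multiply by the rule
$[g]v=(gv)[g]$. Multilinear formulae will be written on symbols $v[g]$, and are
then to be integrated. For a compact open subgroup $L$, let $e_L$ be the
idempotent given by the normalized Haar measure of $L$, and put $e=e_{K_\G}$. The
functor
\[
V\longmapsto\Ac(V):=e\,(V\rtimes\Gc)\,e
\]
is exact. The algebra $\Ac$ is $\Ac(\Mc)$; in the full case the Hecke operator
form of \cite{CM1} corresponding to $a$ is $\alpha\mapsto a(\alpha^{-1})$. We put
$\Ac^!=\Ac(\Mc^!)$. Modules over $\Mc$ are regarded as symmetric bimodules.

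The algebra $\Hc_1$ has generators $X,Y,\d_n$ $(n\ge1)$ and relations $[Y,X]=X$,
$[Y,\d_n]=n\d_n$, $[X,\d_n]=\d_{n+1}$, $[\d_n,\d_{n'}]=0$. The elements $Y$ and
$\d_1$ are primitive, and the coproduct of $X$ is $X\ot1+1\ot X+\d_1\ot Y$. In the
Hopf action on $\Ac$, or on $\Ac^!$, the elements $X$ and $Y$ act on the values
$a(g)$, while $(\d_1a)(g)=\nu(1,g)a(g)$. The characteristic map
\[
\chi(h^1\ot\dots\ot h^n)(a_1,\dots,a_n)=h^1(a_1)\cdots h^n(a_n)
\]
commutes with the Hochschild coboundary $b$; we usually omit $\chi$ from the
notation. A group cocycle $\xi:D^i\to Z$ gives the Hochschild cocycle
$\xi(d_1,\dots,d_i)\,a_1\cdots a_i$, for $a_l$ supported in determinant $d_l$.
Taking cup products we obtain
\begin{equation}\label{chi}
\chi_*:\ H^*(D,Z)\ot\hf\longrightarrow HH^*(\Ac).
\end{equation}
In both cases $H^i(D,Z)=\Hom(\Lambda^iD,Z)$. In the reduced case this vanishes
for $i>0$.

We shall resolve $\Mc$ by simpler modules. Let $B\subset\Gc$ be the closure of the
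rational upper triangular matrices. It acts on the space of polar parts
\[
\Pc_\infty=\bigoplus_{k\in\Z,\ r\in\Q,\ r<0}\C\,q^ru^k .
\]
Let $\Pc$ be the smooth representation of $\Gc$ induced from $\Pc_\infty$. It is an
equivariant $\Mc$-module through $q$-expansions. Its invariants under a
congruence subgroup of $\G(N)$, $N\ge3$, are the systems of principal parts at the
cusps of that subgroup. By Serre duality on the modular curves, such a system of
weight $k$ comes from $\Mc^!_k$ exactly when its residue pairing with all cusp
forms of weight $2-k$ vanishes. The pairing, divided by the covolume of the
subgroup, is independent of the level and $\Gc$-invariant, and it is
nondegenerate on cusp forms. We get an exact sequence of equivariant modules
\begin{equation}\label{cousin}
0\to\Mc\to\Mc^!\to\Pc\to\Wc\to0,\qquad \Wc_k=(\Mc^0_{2-k})^\vee ,
\end{equation}
where $\vee$ is the smooth dual. Note that $\Wc_k=0$ for $k\ge2$. The Petersson
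product identifies $\Wc_k$ with the complex conjugate of $\Mc^0_{2-k}$.

We now relate Hochschild cochains to group cochains. For an equivariant module $V$
put
\[
T^j(V)=V\ot_\Mc\Lambda^jT\ot Z .
\]
Elements of $V\ot_\Mc\Lambda^jT$ are Hochschild $j$-cocycles on $\Mc$ with values
in $V$, where $X\wedge Y=X\ot Y-Y\ot X$. The factor $Z$ will act by central
multiplication on $V\rtimes\Gc$. For an equivariant map
$\xi:(\Gc/K)^{i+1}\to T^j(V)$ and $n=i+j$, define a cochain on $\Ac$ with values
in $\Ac(V)$ by
\begin{equation}\label{Phi}
\begin{split}
&\Phi(\xi)(f_1[g_1],\dots,f_n[g_n])\\
&\qquad=m_1\cdots m_i\ \xi(1,h_1,\dots,h_i)(m_{i+1},\dots,m_n)\,[h_n],
\end{split}
\end{equation}
where $h_l=g_1\cdots g_l$ and $m_l=h_{l-1}f_l$. For $n=0$ this means $\xi(1)e$.

\begin{lemma}\label{six}
Let $\kappa(g_0,g_1)=\nu(g_0,g_1)\,g_1X+\frac12\nu(g_0,g_1)^2\,Y$. Then
\begin{equation}\label{list}
1,\quad Y,\quad \nu,\quad X\wedge Y,\quad \kappa,\quad \nu\,X\wedge Y
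\end{equation}
are group cocycles, and $\Phi$ sends them to $1,Y,\d_1,F,c,\d_1\ot F$. Moreover
$\Phi$ commutes with the left cup product by cocycles of $D$.
\end{lemma}

\begin{proof}
Put $y_g=\nu(1,g)$. By (\ref{gX}),
\[
\kappa(g_0,g_1)=\bigl(y_{g_1}X-\tfrac12y_{g_1}^2Y\bigr)
-\bigl(y_{g_0}X-\tfrac12y_{g_0}^2Y\bigr),
\]
so the equivariant cochain $\kappa$ is a cocycle. The coefficient of $[h_2]$ in
$c(f_1[g_1],f_2[g_2])$ is $m_1\,\kappa(1,g_1)(m_2)$. For $F$ it is
\[
X(m_1)Y(m_2)-Y(m_1)(g_1X)(m_2)-y_{g_1}Y(m_1)Y(m_2)=(X\wedge Y)(m_1,m_2).
\]
The other assertions follow directly from (\ref{Phi}) and equivariance.
\end{proof}

\section{Hochschild Cohomology away from the Vertex}

In this section $V$ is either $\Mc^!$ or $\Pc$. In the first case let $\Xi$ be the
set of homogeneous forms of level $1$ with no zero in $\Hb$; in the second, the
set of those with nonzero constant term. If $\sigma\in\Xi$ and $g\in\Gc$, the
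product of the distinct $K$-translates of $g\sigma$ lies in $\Xi$. Thus $\Gc$ acts
on $\Mc'=\Xi^{-1}\Mc$, and $V$ is an equivariant $\Mc'$-module.

For the same reason every element of $\Ac'=\Ac(\Mc')$ can be written both as
$\sigma_1^{-1}a_1$ and as $a_2\sigma_2^{-1}$, with $a_l\in\Ac$ and
$\sigma_l\in\Xi$. So $\Ac'$ is a two-sided Ore localization of $\Ac$. It is flat
on both sides and $\Ac'\ot_\Ac\Ac'=\Ac'$. Extending scalars in the bar resolution
therefore shows that restriction of cochains gives
\begin{equation}\label{ore}
HH^*(\Ac',\Ac(V))\cong HH^*(\Ac,\Ac(V)).
\end{equation}

The localization is needed to make $e$ a full idempotent in
$\Bc=\Mc'\rtimes\Gc$. The point is that the ramification at a cusp can be removed
by a Hecke dilation.

\begin{lemma}\label{full}
One has $\Bc\,e\,\Bc=\Bc$.
\end{lemma}

\begin{proof}
The $e_{K(N)}$ are local units of $\Bc$, and $e_K=e\,e_K$. Fix $N\ge3$ and
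consider the $K$-stable ideal
\[
J=\{f\in R_N\,;\ f\,e_{K(N)}\in\Bc\,e_K\Bc\}.
\]
It suffices to show that $J$ has no zero other than the vertex, since $J$ then
meets $\Xi$.

Up to the action of $K$, a point other than the vertex extends to a character
$\omega$ of $\Mc$ of one of two kinds: evaluation at a point of
$\Hb\times\C^\times$, or evaluation of the constant term at $\infty$ at some
$u\ne0$. The stabilizer in $K$ is trivial for the first kind and is
$U(\widehat\Z)$ for the second. The matrix $g=\diag(N,1)$ preserves both kinds.
Hence the stabilizer of $\omega$ in $L_1=gKg^{-1}$ lies in $U(N\widehat\Z)$, and
so in $L_2=L_1\cap K(N)$.

Invariants of a profinite group separate its orbits of characters. We can
therefore choose $f\in\Mc^{L_2}$ such that $\omega(kf)\ne\omega(f)$ for all
$k\in L_1\setminus L_2$. Write
\[
\Pi(w)=\prod_{k\in L_1/L_2,\ k\ne1}(w-kf)=\sum_l c_l\,w^l,\qquad h=\Pi(f).
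\]
Then $h\in\Mc^{L_2}$ and $\omega(h)\ne0$. Since $\Pi(kf)=0$ for
$k\in L_1\setminus L_2$,
\[
[L_1:L_2]^{-1}\,h\,e_{L_2}=\sum_l c_l\,e_{L_1}f^l\ \in\ \Bc\,e_K\Bc .
\]
Multiply by any $h'\in\Mc^{L_2}$, and then by $e_{K(N)}$ on both sides. We find
that the $K(N)$-average of $h'h$ lies in $J$. The orbit $K(N)\omega$ has finite
image in $\Spec\Mc^{L_2}$. If $h'$ equals $1$ at $\omega$ and $0$ at the other
points of this image, the average does not vanish at $\omega$.
\end{proof}

Next comes the local calculation. Put $\Nc=V\rtimes\Gc$ and
$\Nc_N=e_{K(N)}\,\Nc\,e_{K(N)}$.

\begin{lemma}\label{hkr}
Let $K(N_0)\subset L\subset K$, let $N\ge3$ be a proper multiple of $N_0$, and
put $R=\Xi^{-1}R_N$. Inclusion of the terms supported on $Z_0K(N)$ gives
isomorphisms
\[
T^j(V)^L\ \cong\ HH^j(R,\Nc_N)^L,\qquad j\ge0,
\]
where $L$ acts on $\Nc_N$ by conjugation.
\end{lemma}

\begin{proof}
The ring $R$ is a localization of a smooth affine algebra. So
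$HH^*(R,\cdot)=\Ext^*_{R\ot R}(R,\cdot)$ commutes with direct sums and vanishes on
bimodules supported off the diagonal. On a symmetric bimodule $E$ it is
$E\ot_R\Lambda^*{\rm Der}(R)$, by \cite{HKR}. We have
\[
\Nc_N=\bigoplus_{\G(N)g\G(N)}V^{\G_g},\qquad \G_g=\G(N)\cap g\G(N)g^{-1},
\]
with $g$ rational. On the summand of $g$, the left and right actions of $f\in R$
are multiplication by $f$ and by $gf$.

Let $V=\Mc^!$. The summand of $g$ is supported on the closed set of pairs
$(\omega,g^{-1}\omega)$, with $\omega\in\Hb\times\C^\times$. Since
$\SL(2,\mathbb R)$ acts freely, this set meets the diagonal only if
$g\in Z_0\G(N)$. By (\ref{XY}), $X$ and $Y$ form a basis of ${\rm Der}(R)$. The
assertion follows, even before taking invariants.

Let $V=\Pc$. The summand of $g$ splits further according to the cusps $\cu$ of
$\G_g$, and $K$ permutes the resulting summands $(g,\cu)$. Such a summand is
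supported off the diagonal unless $\cu$ and $g^{-1}\cu$ are $\G(N)$-equivalent.
In that case we may change $g$ in its coset and conjugate by $\G(1)$, so that
$\cu=\infty$ and $g$ is upper triangular. The support still misses the diagonal
unless $g$ fixes $u$. This leaves $g\in Z_0U(\Q)$, for which the summand is
\[
E=\C[u^{\pm1}]\ot\C((x))/\C[[x]] .
\]
The two actions of $u$ on $E$ agree, and those of $x$ differ by a root of unity
$\zeta$. We have $\zeta=1$ exactly when $g\in Z_0\G(N)$.

The element $\tau=\left(\begin{smallmatrix}1&N_0\\0&1\end{smallmatrix}\right)$
preserves this summand, fixes $u$, and multiplies $x$ by a root of unity
different from $1$. All its $\G(1)$-conjugates lie in $L$.

Suppose $\zeta\ne1$. Complete $R\ot R$ along the diagonal copy of the line of
$\infty$. This is a flat extension which acts on $E$. In it the diagonal is cut
out by the regular sequence $x\ot1-1\ot x$, $u\ot1-1\ot u$. So $HH^*(R,E)$ is the
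Koszul cohomology of the pair of operators $((1-\zeta)x,\,0)$. As $x$ is
surjective on $E$, this is
\[
x^{-1}\C[u^{\pm1}]\ot\Lambda^*(\partial_u),
\]
on which $\tau$ is a scalar different from $1$. Hence an $L$-invariant class has
no component in this summand.

Suppose $\zeta=1$. Then $HH^*(R,E)=E\ot\Lambda^*(\partial_x,\partial_u)$. By
(\ref{XY}) the map in the statement is, on this summand,
\[
E\ot\Lambda^*(x\partial_x,\partial_u)\longrightarrow
E\ot\Lambda^*(\partial_x,\partial_u).
\]
It is surjective, with kernel
$x^{-1}\C[u^{\pm1}]\ot x\partial_x\wedge\Lambda^*(\partial_u)$. On the kernel
$\tau$ is again a scalar different from $1$. Taking $L$-invariants in the sum over
all cusps gives the result.
\end{proof}

\begin{proposition}\label{comp}
For $V=\Mc^!$ and $V=\Pc$, the map $\Phi$ induces isomorphisms
\[
\bigoplus_{i+j=n}H^i(\Gc,T^j(V))\ \cong\ HH^n(\Ac,\Ac(V)),\qquad n\ge0 .
\]
\end{proposition}

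\begin{proof}
We work with nondegenerate $\Bc$-bimodules, which are the smooth
$\Gc\times\Gc$-equivariant $\Mc'\ot\Mc'$-modules. In these terms
$E\mapsto E\rtimes\Gc$ is compact induction from the diagonal subgroup. Tensoring
the standard resolution of $\C$ with the bar resolution of $\Mc'$ gives a
resolution of $\Bc$, the total complex of
\[
\Rc_{i,j}=\Bigl(\C[(\Gc/K)^{i+1}]\ot(\Mc')^{\ot(j+2)}\Bigr)\rtimes\Gc .
\]
Each orbit in $(\Gc/K)^{i+1}$ has the form $\Gc/L$ with $L$ open in $K$. By
transitivity of induction, the bimodule maps from the corresponding summand of
$\Rc_{i,j}$ to any bimodule $\Nc$ are
\begin{equation}\label{col}
\Hom_{L\times L}\bigl(C^\infty(L,(\Mc')^{\ot j}),\ \Nc\bigr).
\end{equation}
This is exact in $\Nc$, since $L$ is compact. So $\Rc$ is a projective resolution.

Take $\Nc=V\rtimes\Gc$. A group $i$-cochain with values in $T^j(V)$ defines a
bimodule map $\Rc_{i,j}\to\Nc$. We get a map of double complexes
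\begin{equation}\label{double}
C^i(\Gc,T^j(V))\longrightarrow\Hom(\Rc_{i,j},\Nc),
\end{equation}
with zero differential in the $j$-direction on the left. For fixed $i$, it is a
product of maps from $T^*(V)^L$ to the complexes (\ref{col}).

Now $C^\infty(L,(\Mc')^{\ot j})$ is the union of the spaces of maps
$L/K(N)\to(\Xi^{-1}R_N)^{\ot j}$, with $N$ in a cofinal sequence. Hence
(\ref{col}) is the inverse limit of the invariant Hochschild complexes
$C^*(\Xi^{-1}R_N,\Nc_N)^L$, and the transition maps are surjective. By Lemma
\ref{hkr}, $T^*(V)^L$ maps quasi-isomorphically to each of them for large $N$. By
the Milnor exact sequence, it also maps quasi-isomorphically to the limit. Thus
(\ref{double}) is a quasi-isomorphism on each column, hence on total complexes.

By Lemma \ref{full} and Morita theory, $\Nc\mapsto e\Nc e$ is an equivalence onto
the category of $\Ac'$-bimodules. So $e\Rc e$ is a projective resolution of
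$\Ac'$, and the right side of (\ref{double}) computes $HH^*(\Ac',\Ac(V))$. A
comparison map from the bar resolution of $\Ac'$ to $e\Rc e$ sends
$f_0[g_0]\ot\dots\ot f_{n+1}[g_{n+1}]$ to
\[
\sum_{i=0}^n\Bigl((h_0K,\dots,h_iK)\ot m_0\cdots m_i\ot m_{i+1}\ot\dots\ot
m_{n+1}\Bigr)[h_{n+1}],
\]
where now $h_l=g_0\cdots g_l$, $h_{-1}=1$ and $m_l=h_{l-1}f_l$. Indeed, the $l$th
face of the bar resolution deletes $h_l$ and multiplies $m_l$ by $m_{l+1}$, so
this is the Alexander-Whitney chain map. Composing it with (\ref{double}) and
restricting to $\Ac$ gives exactly (\ref{Phi}). We conclude by (\ref{ore}).
\end{proof}

\section{The Transverse Cocycle and Adelic Cohomology}

We now show that the constants and the transverse cocycle $\nu$ give all the
cohomology of $S$ with values in modular forms. Call a smooth $S$-module
\emph{negligible} if, for every nonempty finite set $\Sigma$ of primes, its
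restriction to $\prod_{p\in\Sigma}S_p$ is a direct summand of a direct sum of
tensor products $\bigotimes_{p\in\Sigma}V_p$ with $V_p^{S_p}=0$ for all $p\in\Sigma$.
This property passes to direct sums and direct summands.

\begin{lemma}\label{neg}
If $V$ is negligible, then $H^n(S,V)=0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Let $K_p$ and $K_p'$ be the stabilizers of adjacent vertices in the tree of $S_p$.
By Appendix A, the cohomology of $\prod_{p\in\Sigma}S_p$ in $\bigotimes V_p$ is that
of the tensor product of the complexes
\[
V_p^{K_p}\oplus V_p^{K_p'}\longrightarrow V_p^{K_p\cap K_p'},\qquad
(v,v')\mapsto v-v',
\]
placed in degrees $0$ and $1$. Each map is injective, since $K_p$ and $K_p'$
generate $S_p$. So the cohomology is concentrated in degree $|\Sigma|$. For
$S_\Sigma=\prod_{p\in\Sigma}S_p\times\prod_{p\notin\Sigma}K_p$ we deduce that
$H^n(S_\Sigma,V)=0$ when $n<|\Sigma|$. Now let $\Sigma$ increase and apply
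(\ref{milnor}).
\end{proof}

\begin{lemma}\label{mods}
Let $\Mc^+=\C\phi_0\oplus\bigoplus_{k\ge1}\Mc_k$. The modules $\Mc^0$, $\Wc$, $\Pc$
and $\Mc^+/\Mc^0$ are negligible.
\end{lemma}

\begin{proof}
The module $\Mc^0_k$ is admissible and unitary. It is therefore a direct sum of
irreducible admissible representations, each of which is a restricted tensor
product over the primes \cite{Fl}. A form of level $N$ fixed by $S_p$ is invariant
under $z\mapsto z+N/p^l$ for all $l$, so it is zero if it is cuspidal. Hence no
local factor has invariants. This proves the assertion for $\Mc^0$, and by complex
conjugation for $\Wc$.

The matrices $\diag(t,t^{-1})$, $t\in\Q_+^\times$, permute the exponents $r<0$
freely. So $\Pc_\infty$ is compactly induced from $\pm U(\Af)$ to $B\cap S$. As
$(B\cap S)\backslash S$ is compact, $\Pc$ is a direct sum of summands of modules
compactly induced from nontrivial characters $\psi$ of $U(\Af)$, namely those
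attached to rational exponents $r<0$. Such a module is the tensor product of its
analogues at the primes in $\Sigma$ and of a factor away from $\Sigma$. Each
$\psi_p$ is nontrivial, so the factor at $p$ contains no nonzero constant
function, that is, no invariant.

Finally, the constant terms at the cusps embed the weight $k$ part of
$\Mc^+/\Mc^0$ into the module $\Ic_k$ induced from the character $\C u^k$ of
$B\cap S$. By Hecke's theory of Eisenstein series \cite{He}, the image is all of
$\Ic_k$ for $k\ge2$; for $k=2$ this uses $\phi_0$. For $k=1$ the image is a direct
summand, because $\Ic_1$ is unitarily induced and admissible. Decompose $\Ic_k$
under left translation by $\diag(t,t^{-1})$, $t\in\widehat\Z^\times$. It becomes a
sum of principal series, obtained by unnormalized induction from characters of
$\Af^\times$ of absolute value $|\cdot|^k$. These factor over the primes. Since
$k\ge1$, all the local characters are nontrivial, so no local factor has
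invariants.
\end{proof}

\begin{theorem}\label{local}
Let $\G$ be any congruence subgroup.
\begin{itemize}
\item[$1^0$.] $HH^n(\Ac,\Ac(\Pc))=0$ for all $n$.
\item[$2^0$.] The characteristic map is an isomorphism in all degrees
\[
H^*(D,Z)\ot\hf\ \cong\ HH^*(\Ac^!)\ \cong\ HH^*(\Ac,\Ac^!).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By (\ref{gX}), $T^0(V)$ and $T^2(V)$ are isomorphic to $V\ot Z$, and there is an
exact sequence
\begin{equation}\label{ext}
0\to(V\ot Z)\,Y\to T^1(V)\to V\ot Z\to0 ,
\end{equation}
whose last map takes the coefficient of $X$.

$1^0$. By Lemmas \ref{neg} and \ref{mods}, $H^*(S,T^j(\Pc))=0$. The
Hochschild-Serre spectral sequence gives $H^*(\Gc,T^j(\Pc))=0$, and Proposition
\ref{comp} applies.

$2^0$. The same lemmas and (\ref{cousin}) give
$H^*(S,\Mc^!\ot Z)=H^*(S,\Mc\ot Z)$. They also give $H^*(S,\Mc^+\ot Z)=0$. The
extension
\[
0\to\bigoplus_{k\ge1}\Mc_k\to\Mc^+\to\C\to0
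\]
has class $\nu/2$, and $\Mc_0=\C$ has cohomology only in degree $0$. Hence
\[
H^*(S,\Mc^!\ot Z)=Z\cdot1\ \oplus\ Z\cdot\nu ,
\]
a free $Z$-module. By (\ref{gX}) the connecting map of (\ref{ext}) sends $1$ to
$-\nu Y$, and $\kappa$ is a lift of $\nu$. So $H^*(S,T^1(\Mc^!))$ is free on $Y$
and $\kappa$. Altogether, the restrictions to $S$ of the six $\Gc$-cocycles
(\ref{list}) form a $Z$-basis of $\bigoplus_jH^*(S,T^j(\Mc^!))$.

Cup product with these cocycles maps six copies of $H^*(D,Z)$ to
$\bigoplus_jH^*(\Gc,T^j(\Mc^!))$. It is an isomorphism onto the $E_2$-term of the
Hochschild-Serre spectral sequence, and hence an isomorphism. Proposition
\ref{comp}, Lemma \ref{six} and (\ref{ore}) finish the proof.
\end{proof}

\section{Completeness of the Hopf Symmetry}

It remains to examine the last term $\Wc$ of (\ref{cousin}), which is supported at
the vertex. Let $\Ac_0\subset\Ac$ be the subalgebra of weight $0$, that is, the
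classical Hecke algebra.

\begin{lemma}\label{comm}
An element $a\in\Ac(\Wc)$ which commutes with $\Ac_0$ is zero.
\end{lemma}

\begin{proof}
Choose a prime $p$ such that $K_p\subset K_\G$, and such that all elements of the
support of $a$ have $p$-component in $\Q_p^\times\GL(2,\Z_p)$. Two elements of the
support which differ by an element of $S_p$ then differ by an element of $K_p$.

Let $g$ be in the support, let $t\in S_p$, and let $h\in\Ac_0$ be the
characteristic function of $K_\G tK_\G$. By the preceding observation, each of the
convolutions $ha$ and $ah$ has a single term at $tg$:
\[
(ha)(tg)=t\,a(g),\qquad (ah)(tg)=a(g)\,h(g^{-1}tg)=a(g).
\]
The last equality holds because conjugation by $\GL(2,\Z_p)$ preserves elementary
divisors, hence the $K_p$-double cosets in $S_p$. So $a(g)$ is fixed by $S_p$. As
$\Wc$ is negligible, $a(g)=0$.
\end{proof}

\begin{proposition}\label{exotic}
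If $-1\in\G$, then $HH^1(\Ac,\Ac(\Wc))$ is infinite-dimensional.
\end{proposition}

\begin{proof}
Since $-1\in\G$, both $\Ac$ and $\Ac(\Wc)$ have only even weights, and those of
$\Ac(\Wc)$ are $\le0$. Given a $\Gc$-map $\theta:\Mc_2\to\Wc_0$, define
$\tilde\theta:\Ac\to\Ac(\Wc)$ by applying $\theta$ to the values of the component
of weight $2$. This is a derivation. Indeed, if one of two homogeneous factors has
weight $0$, the Leibniz rule is the equivariance of $\theta$; if both have positive
weight, all three terms vanish. As $\tilde\theta$ kills $\Ac_0$, Lemma \ref{comm}
shows that it is inner only if it is zero. We must therefore find infinitely many
linearly independent maps $\tilde\theta$.

For each prime $\ell\ge17$ the curve $X_0(\ell)$ has positive genus. Choose a
nonzero $f_\ell\in\Mc_2^0(\G_0(\ell))$ with real Fourier coefficients, and let
$V_\ell$ be the span of its $\Gc$-translates.

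We claim that the Petersson products $\langle gf_\ell,f_\ell\rangle$ are real. Let
$\varepsilon=\diag(-1,1)$. The antiunitary map $f(z)\mapsto\overline{f(-\bar z)}$
sends $gf_\ell$ to $\varepsilon g\varepsilon f_\ell$. So it suffices to see that $g$
and $\varepsilon g\varepsilon$ lie in the same double coset of $K_{\G_0(\ell)}$.
This is a local question. By the Cartan and Iwahori-Bruhat decompositions, each
local double coset contains a monomial matrix $w$. Now $\varepsilon$ normalizes the
local group, which contains $-1$, and $\varepsilon w\varepsilon=\pm w$. The claim
follows.

The Gram matrices of the translates of $f_\ell$ are thus real, so the linear
relations among these translates are stable under complex conjugation.
Consequently
\[
\theta_\ell(gf_\ell)=\langle\,\cdot\,,gf_\ell\rangle
\]
defines a $\C$-linear $\Gc$-map $V_\ell\to\Wc_0$. Extend it by zero on the
orthogonal complement of $V_\ell$ in $\Mc_2^0$ and on the Eisenstein series.

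If $\ell'\ne\ell$, any translate of $f_{\ell'}$ is fixed by a
$\GL(2,\Q_\ell)$-conjugate of $K_\ell$. Its average over $\prod_{p\ne\ell}K_p$ is
then fixed by a $G^+(\Q)$-conjugate of $K$, and vanishes since
$\Mc_2^0(\G(1))=0$. As $f_\ell$ is fixed by $\prod_{p\ne\ell}K_p$, we get
$V_{\ell'}\perp V_\ell$. So $\theta_\ell(f_{\ell'})\neq0$ exactly when
$\ell=\ell'$. Finally $f_\ell$ is fixed by $K_\G\cap gK_\G g^{-1}$ for
$g=\diag(1,\ell)$, so it is the value at $g$ of an element of $\Ac$. The
$\tilde\theta_\ell$ are therefore linearly independent.
\end{proof}

We can now state the main result. A homomorphism $v:D\to Z$ acts through
(\ref{chi}) as the derivation $\partial_v$ which multiplies $a(g)$ by $v(\det g)$.

\begin{theorem}\label{main}
Let $\G$ be any congruence subgroup, and let $\Ac$ be $\Ac(\G)$ or $\bar\Ac(\G)$.
\begin{itemize}
\item[$1^0$.] The characteristic map $\chi_*$ is injective, and for every $n$
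\[
HH^n(\Ac)\ \cong\ \bigl(H^*(D,Z)\ot\hf\bigr)^n\ \oplus\ HH^{n-2}(\Ac,\Ac(\Wc)).
\]
The second summand is the kernel of $HH^n(\Ac)\to HH^n(\Ac,\Ac^!)$.
\item[$2^0$.] The map $\chi_*$ is bijective in degrees $\le2$. Thus the centre of
$\Ac$ is $Z$, and
\begin{align*}
HH^1(\Ac)&=Z\,Y\oplus Z\,\d_1\oplus\Hom(D,Z),\\
HH^2(\Ac)&=Z\,F\oplus Z\,c\oplus\Hom(D,Z)\ot(\C Y\oplus\C\d_1)\\
&\qquad\oplus\Hom(\Lambda^2D,Z).
\end{align*}
\item[$3^0$.] In any degree, the class of a cocycle which is homogeneous of weight
$w\ge2$ lies in the image of $\chi_*$. It is zero if $w>4$.
\item[$4^0$.] If $-1\in\G$, the cokernel of $\chi_*$ in degree $3$ is
infinite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
$1^0$. By Theorem \ref{local}, the composite of $\chi_*$ with
$HH^*(\Ac)\to HH^*(\Ac,\Ac^!)$ is bijective. Put $\Qc=\Mc^!/\Mc$. The long exact
sequence of $0\to\Ac\to\Ac^!\to\Ac(\Qc)\to0$ therefore breaks into split sequences
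\[
0\to HH^{n-1}(\Ac,\Ac(\Qc))\to HH^n(\Ac)\to HH^n(\Ac,\Ac^!)\to0 .
\]
By (\ref{cousin}) and the vanishing of $HH^*(\Ac,\Ac(\Pc))$, the first term is
$HH^{n-2}(\Ac,\Ac(\Wc))$.

Statements $2^0$ and $4^0$ now follow from Lemma \ref{comm} and Proposition
\ref{exotic} respectively.

$3^0$. Let $\sigma$ multiply elements of weight $k$ by $2^k$. It acts by
conjugation on all the complexes above and preserves the decomposition in $1^0$.
On the component of an $\Ac(\Wc)$-valued cochain going from total weight $k\ge0$ to
weight $k'\le1$, the operator $\sigma-2^w$ is the nonzero scalar $2^{k'-k}-2^w$. So
$\sigma-2^w$ is bijective on this complex and on its cohomology. A class of weight
$w$ has therefore no component in the second summand. Finally, the only weights in
$\hf$ are $0$, $2$ and $4$.
\end{proof}

\textbf{Remark 1.} We do not have a closed formula for the second summand in
degrees $n\ge3$, and we have proved its nonvanishing only when $-1\in\G$. By $2^0$
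and $3^0$, it plays no role in the deformation problem below.

\section{Rankin-Cohen Deformations and their Uniqueness}

By a \emph{deformation} of $\Ac$ we mean an associative product
$m=\sum_{n\ge0}\hbar^nm_n$ on $\Ac[[\hbar]]$, where $m_0$ is the product of $\Ac$ and
the $m_n$ are bilinear over the centre $Z$. An \emph{equivalence} is an isomorphism
$1+\sum_{n\ge1}\hbar^n\psi_n$ with $Z$-linear $\psi_n$. For the reduced algebra
$Z=\C$, and these are all formal deformations and all equivalences in the sense of
Gerstenhaber \cite{Ge}.

\begin{lemma}\label{zlin}
Modulo inner derivations, the $Z$-linear derivations of $\Ac$ form a free
$Z$-module on $Y,\d_1$. Modulo coboundaries of $Z$-linear maps, the $Z$-bilinear
$2$-cocycles form a free $Z$-module on $F,c$.
\end{lemma}

\begin{proof}
Only the full case needs proof. Since $\partial_v(r)=2v(r)\,r$ for $r\in Z_0$, every
derivation of $Z$ is the restriction of a unique $\partial_v$. The first assertion
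follows from Theorem \ref{main}.

For a $2$-cocycle $\varphi$ and $r\in Z_0$, consider the map
$\iota_r\varphi=\varphi(r,\cdot)-\varphi(\cdot,r)$. It is an inner derivation if
$\varphi$ is a coboundary. It is also inner if $\varphi$ is $Z$-bilinear, being then
$r\ad\varphi(1,1)$. Let $\varphi$ be $Z$-bilinear. By Theorem \ref{main},
\[
\varphi=z_1F+z_2\,c+\partial_v\cup Y+\partial_w\cup\d_1+\xi+b\psi ,
\]
with $\xi\in\Hom(\Lambda^2D,Z)$. Applying $\iota_r$, we see that
$v(r^2)Y+w(r^2)\d_1+2\partial_{\xi(r^2,\cdot)}$ is inner for all $r$. Hence $v$, $w$
and $\xi$ vanish, and $b\psi$ is $Z$-bilinear.

After subtracting the $Z$-linear map $a\mapsto\psi(1)a$ we may assume $\psi(1)=0$.
Then $b\psi$ vanishes when one argument lies in $Z$, which means
\[
\psi(ra)-r\psi(a)=\psi(r)\,a=a\,\psi(r),\qquad r\in Z .
\]
So $\psi$ restricts to a derivation of $Z$. Subtracting the corresponding
$\partial_v$ makes $\psi$ $Z$-linear without changing $b\psi$. The independence of
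$F$ and $c$ is part of Theorem \ref{main}.
\end{proof}

We use one more result of Connes and Moscovici \cite[\S2]{CM2}: there are brackets
$RC_n$ on $\Ac(\G)$, of weight $2n$, with $RC_0=m_0$ and $RC_1=-2F$, such that
$\sum t^nRC_n$ is associative. They are built from the action of $\Hc_1$ and
multiplication by forms of level $1$. In particular they are $Z$-bilinear and
preserve the grading by the determinant.

For a linear map $\psi$ and a bilinear map $\varphi$, put
\[
L_\psi\varphi=\psi\circ\varphi-\varphi(\psi\,\cdot,\cdot)-\varphi(\cdot,\psi\,\cdot).
\]
Thus $L_\psi m_0=-b\psi$ and $L_YF=F$. The next lemma is the source of the
uniqueness: the Godbillon-Vey derivation moves $F$ in the remaining direction $c$.

\begin{lemma}\label{bracket}
The cocycle $L_{\d_1}F-2c$ is a coboundary on $\Ac$.
\end{lemma}

\begin{proof}
As $\d_1$ is a derivation, $L_{\d_1}$ acts on $\Hc_1\ot\Hc_1$ by the commutator with
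$\d_1$ in each factor. Hence
\[
L_{\d_1}F=-\d_2\ot Y-X\ot\d_1+\d_1\ot X+Y\ot\d_2+\d_1^2\ot Y+\d_1Y\ot\d_1 .
\]
The coproduct gives
\begin{align*}
-b(\d_1X)&=\d_1\ot X+X\ot\d_1+\d_1^2\ot Y+\d_1\ot\d_1Y,\\
-b(\d_1^2Y)&=\d_1^2\ot Y+Y\ot\d_1^2+2\,\d_1Y\ot\d_1+2\,\d_1\ot\d_1Y .
\end{align*}
Therefore
\[
L_{\d_1}F-2c=b\bigl(\d_1X-\tfrac12\d_1^2Y\bigr)+Y\ot\d_2'-\d_2'\ot Y .
\]
The last two terms are cup products of a cocycle with $\d_2'$, which is inner by
\cite[Theorem 12]{CM1}.
\end{proof}

\begin{theorem}\label{def}
Let $\G$ be any congruence subgroup, and let $\Ac$ be $\Ac(\G)$ or $\bar\Ac(\G)$.
\begin{itemize}
\item[$1^0$.] There is an associative product on $\Ac[[t,s]]$,
\[
m_{t,s}=m_0+t\,F+s\,c+\sum_{i+j\ge2}t^is^j\,m^{ij},
\]
with $m^{ij}$ $Z$-bilinear of weight $2i+4j$ and $m_{t,0}=\sum(-t/2)^nRC_n$.
\item[$2^0$.] Every deformation of $\Ac$ is equivalent to $m_{t,s}$ for some
$t,s\in\hbar Z[[\hbar]]$.
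\item[$3^0$.] Two such deformations $m_{t,s}$ and $m_{t',s'}$ are equivalent if and
only if
\begin{equation}\label{aff}
t'=\lambda\,t,\qquad s'=\lambda^2(s+2\rho\,t)
\end{equation}
for some $\lambda\in1+\hbar Z[[\hbar]]$ and $\rho\in\hbar Z[[\hbar]]$.
\end{itemize}
\end{theorem}

\begin{proof}
The projection $\Ac(\G)\to\bar\Ac(\G)$ maps the component of determinant $d$
isomorphically onto the component of the class of $d$. So cochains on $\bar\Ac(\G)$
which preserve the determinant grading lift to $Z$-multilinear cochains on
$\Ac(\G)$, compatibly with composition. We carry out the two constructions below on
$\bar\Ac(\G)$ with such cochains. This is possible because a coboundary which is
homogeneous for the weight and the determinant is the coboundary of a homogeneous
cochain, namely the appropriate component of any primitive.

$1^0$. We argue by induction on $i+j$, the terms with $j=0$ being given. The
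coefficient of $t^is^j$ in the associativity equation prescribes $b\,m^{ij}$ to be a
$3$-cocycle formed from the earlier terms \cite{Ge}. For $j\ge1$ and $i+j\ge2$ its
weight is $2i+4j\ge6$. It is a coboundary by Theorem \ref{main}, $3^0$.

$2^0$. Suppose $m\equiv m_{t,s}$ modulo $\hbar^n$. The coefficient of $\hbar^n$ in
$m-m_{t,s}$ is a $Z$-bilinear cocycle. By Lemma \ref{zlin} it equals
$z_1F+z_2c+b\psi$ with $\psi$ $Z$-linear. Add $\hbar^n(z_1,z_2)$ to $(t,s)$ and
transport $m$ by $1+\hbar^n\psi$. The congruence then holds modulo $\hbar^{n+1}$, and
the process converges $\hbar$-adically.

$3^0$. By homogeneity, $\lambda^Y=\exp(Y\log\lambda)$ is an equivalence from
$m_{t,s}$ to $m_{\lambda t,\lambda^2s}$. To realize $\rho$, let $t,s$ be
indeterminates. We construct an operator
$\Dc=\d_1+\sum_{i+j\ge1}t^is^j\Dc^{ij}$, with $\Dc^{ij}$ of weight $2+2i+4j$, such
that
\begin{equation}\label{flow}
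L_\Dc\,m_{t,s}-2t\,\partial_sm_{t,s}=0 .
\end{equation}
For any $\Dc$ the left side is a Hochschild cocycle for the product $m_{t,s}$. Its
terms of lowest total degree are thus cocycles on $\Ac$, and $\Dc^{ij}$ contributes
$-b\,\Dc^{ij}$ to the coefficient of $t^is^j$. The constant term is $-b\d_1=0$. The
coefficient of $t$ can be removed by Lemma \ref{bracket}. Every other coefficient
has weight $\ge6$, and can be removed in turn by Theorem \ref{main}, $3^0$.

Equation (\ref{flow}) says that $\Dc-2t\partial_s$ is a derivation of $m_{t,s}$. With
$\rho$ a third indeterminate, the operator
\[
\Theta_\rho=\exp(2\rho t\,\partial_s)\,\exp\bigl(\rho(\Dc-2t\partial_s)\bigr)
\]
is therefore a $\C[[t,s,\rho]]$-linear isomorphism from $m_{t,s}$ to
$m_{t,s+2\rho t}$. It equals $1+\rho\,\d_1$ modulo $(\rho t,\rho s,\rho^2)$.
Specializing the indeterminates shows that (\ref{aff}) is sufficient.

Conversely, let $\Psi=1+\hbar^n\psi+\cdots$ be an equivalence from $m_{t,s}$ to
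$m_{t',s'}$. The two products agree modulo $\hbar^n$, and differ by a coboundary at
order $n$. At the first order where $(t,s)$ and $(t',s')$ differ, the products
differ by a nonzero combination of $F$ and $c$, which is not a coboundary. Hence
$(t,s)\equiv(t',s')$ modulo $\hbar^{n+1}$, and $\psi$ is a derivation. By Lemma
\ref{zlin},
\[
\psi=z_1Y+z_2\d_1+\ad a .
\]
Compose $\Psi$ with the automorphism $\exp(-\hbar^n\ad a)$, where the commutator is
taken for $m_{t',s'}$. Then compose with $\Theta_\rho$ and $\lambda^Y$, for
$\rho=-\hbar^nz_2$ and $\lambda=1-\hbar^nz_1$. The new equivalence is $1$ modulo
$\hbar^{n+1}$, and $(t',s')$ has been changed by a transformation (\ref{aff}) with
$\lambda-1$ and $\rho$ divisible by $\hbar^n$. These transformations form a group.
Their successive products converge to one which carries $(t',s')$ to $(t,s)$.
\end{proof}

\begin{corollary}\label{unique}
Every deformation of $\Ac(\G)$ whose first order term is the Rankin-Cohen bracket
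$RC_1$ is equivalent to $\sum\hbar^nRC_n$. More generally, a deformation is
determined up to equivalence by its first order class $z_1F+z_2c$ whenever $z_1$ is
invertible in $Z$.
\end{corollary}

\begin{proof}
Such a deformation is equivalent to $m_{t,s}$ with $(t,s)\equiv\hbar(z_1,z_2)$ modulo
$\hbar^2$. In (\ref{aff}) take $\lambda=z_1\hbar/t$. Since $\rho t$ ranges over
$\hbar^2Z[[\hbar]]$, we can then choose $\rho$ so that $(t',s')=\hbar(z_1,z_2)$.
\end{proof}

\textbf{Remark 2.} The products of the Cohen-Manin-Zagier family, as extended to
$\Ac(\G)$ in \cite{CM2}, all have first order term $-\frac14RC_1$. They are therefore
mutually equivalent. On the other hand, by Theorem \ref{def}, $3^0$, the deformation
$m_{0,\hbar}$ is not equivalent to any reparametrization of the Rankin-Cohen product.

\section*{Appendix A -- Smooth Cohomology}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

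We recall some standard facts; see \cite[Chapter X]{BW}. For a totally disconnected
locally compact group $G$ and a smooth complex representation $V$, one sets
$H^*(G,V)=\Ext^*_G(\C,V)$ in the category of smooth representations. Taking
invariants under a compact group is exact, so $\C[G/L]$ is projective for $L$
compact open. Hence $H^*(G,V)$ is computed by the complex $C^i(G,V)$ of equivariant
maps $(G/L)^{i+1}\to V$. For an open normal subgroup $G'$ there is a
Hochschild-Serre spectral sequence
\[
H^i(G/G',H^j(G',V))\ \Longrightarrow\ H^{i+j}(G,V),
\]
compatible with cup products.

If $G$ is the increasing union of open subgroups $G_l$, then $\C$ is the direct limit
of the $\C[G/G_l]$. The mapping telescope gives exact sequences
\begin{equation}\label{milnor}
0\to{\varprojlim_l}^1H^{n-1}(G_l,V)\to H^n(G,V)\to\varprojlim_lH^n(G_l,V)\to0 .
\end{equation}

The group $S_p$ acts on its Bruhat-Tits tree with compact open stabilizers and with
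an edge as fundamental domain. The cellular chains of the product of the trees for
$p\in\Sigma$ thus form a projective resolution of $\C$, both for
$\prod_{p\in\Sigma}S_p$ and for $S_\Sigma$. This gives the complex used in Lemma
\ref{neg}. For a trivial module $E$ it is the cochain complex of a cube. Together
with (\ref{milnor}), this shows that $H^*(S,E)=E$, concentrated in degree $0$.

\end{document}
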